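# A short proof that IST is not reducible to ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanovei showed that a certain explicit sentence $(\ast)$ of Nelson's internal set theory is not provably equivalent to any $\in$-sentence. We give a short, self-contained proof. In a sufficiently saturated elementary extension of $V_\theta$, the sentence $(\ast)$ says exactly that $\theta$ has uncountable cofinality. On the other hand, every true $\in$-sentence reflects to levels $V_\theta$ of both countable and uncountable cofinality. The argument shows more: $\mathsf{IST}+(\ast)$ and $\mathsf{IST}+\neg(\ast)$ are both conservative over $\mathsf{ZFC}$.

## 1. Introduction

Nelson's theory $\mathsf{IST}$ [7] has the language $\{\in,\mathrm{st}\}$. Its axioms are those of $\mathsf{ZFC}$, in the $\in$-language, together with three schemes.

- **Idealization.** For $\in$-formulas $\varphi$ with arbitrary parameters,
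$$\forall^{\rm stfin}A\ \exists x\ \forall a\in A\ \varphi(x,a)\ \leftrightarrow\ \exists x\ \forall^{\rm st}a\ \varphi(x,a).$$
- **Standardization.** For all formulas $\varphi$ with arbitrary parameters,
$$\forall^{\rm st}X\ \exists^{\rm st}Y\ \forall^{\rm st}x\ \big(x\in Y\leftrightarrow x\in X\wedge\varphi(x)\big).$$
- **Transfer.** For $\in$-formulas $\varphi$ with standard parameters,
$$\exists x\,\varphi(x)\to\exists^{\rm st}x\,\varphi(x).$$

Let $n$ range over $\omega$, and let $F,G$ range over functions with domain $\omega$ and arbitrary values. Consider the sentence

$$\forall F\ \Big[\ \forall^{\rm st}n\ \big(F(n)\text{ is standard}\big)\ \to\ \exists^{\rm st}G\ \forall^{\rm st}n\ \big(F(n)=G(n)\big)\Big].\tag{$\ast$}$$

Allowing partial functions on $\omega$ gives an equivalent sentence, since they can be extended by zeros.

**Theorem A** (Kanovei [4, Theorem 1]). *If $\mathsf{IST}$ is consistent, there is no $\in$-sentence $\Phi$ such that $\mathsf{IST}\vdash\Phi\leftrightarrow(\ast)$.*

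### Previous work

Sentences of this type were introduced and studied by Kanovei [3]. His proof of Theorem A in [4] works under $V=L$. It fixes one level $V_\theta$, of countable cofinality, and builds two iterated ultrapowers of it. In the first, $(\ast)$ fails.

The hard part is to make $(\ast)$ hold in the second. For this, a transfinite recursion produces an ultrafilter whose quantifier preserves definability over $V_\theta$, and the ultrapower is restricted to definable functions. Kanovei and Reeken develop this technique further in [5]. Their monograph [6, Chapter 4] also proves non-reducibility by a definable ultrapower. I know of no earlier proof of Theorem A that avoids this construction.

### What is new

We use one construction over two ground models, instead of two constructions over one. The two ground models need only agree on a single $\in$-sentence, so we are free to give them different cofinalities. Over a level of uncountable cofinality, $(\ast)$ holds automatically. This removes the need for constructibility, definable well-orderings, the special ultrafilter and the definable ultrapower.

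The proof gives a stronger statement, which I have not seen in the literature.

**Theorem B.** *Let $\chi$ be either $(\ast)$ or $\neg(\ast)$. Every $\in$-sentence provable in $\mathsf{IST}+\chi$ is provable in $\mathsf{ZFC}$.*

The ingredients are classical. Combining reflection with an extension of some $V_\theta$ is the method of the conservation theorem for $\mathsf{IST}$ in [7, §8], which Nelson credits to W. C. Powell. Refuting $(\ast)$ with a cofinal $\omega$-sequence is Kanovei's idea [4]. Closure of the ground model under sequences also underlies the consistency results of [3], obtained there from an inaccessible cardinal. (My descriptions of the proofs in [3], [6] and [7] are from memory. No result of [3]–[7] is used below.)

## 2. Two textbook facts

We need the Lévy–Montague reflection principle [2, Chapter 12] and a weak form of the existence of saturated extensions [1, §5.1]. We include the usual proofs for completeness.

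**Fact 1.** *For each $\in$-sentence $\sigma$, $\mathsf{ZFC}$ proves the following. If $\sigma$ holds and $\kappa\in\{\omega,\omega_1\}$, then $V_\theta\models\sigma$ for some limit ordinal $\theta>\omega$ of cofinality $\kappa$.*

*Proof.* Write $\sigma$ using only $\neg,\wedge,\exists$. For an ordinal $\alpha$, let $h(\alpha)$ be the least $\beta>\alpha$ such that every true instance of a subformula $\exists y\,\varphi$ of $\sigma$, with parameters in $V_\alpha$, has a witness in $V_\beta$. It exists by Replacement.

Put $\theta_0=\omega$ and $\theta_{\xi+1}=h(\theta_\xi)$, and take suprema at limits. Then $\theta=\theta_\kappa$ has cofinality $\kappa$, and every such instance with parameters in $V_\theta$ has a witness in $V_\theta$. By induction on subformulas, $\sigma$ is absolute for $V_\theta$. ∎

**Fact 2** ($\mathsf{ZFC}$). *Every structure $N$ has an elementary extension $M$ with the following property. If $p(x)$ is a set of formulas with parameters in $M$, only finitely many of these parameters lie outside $N$, and $p$ is finitely satisfiable in $M$, then $p$ is realized in $M$.*

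*Proof.* Let $M_0=N$. Given $M_k$, take a new constant $c_p$ for each set $p(x)$ of formulas over $M_k$ that is finitely satisfiable in $M_k$. The elementary diagram of $M_k$, together with all the sets $p(c_p)$, is finitely satisfiable. So compactness gives $M_{k+1}\succ M_k$ realizing every such $p$.

The union $M$ of this elementary chain is an elementary extension of each $M_k$. A set $p$ as in the statement has all its parameters in some $M_k$, and is finitely satisfiable there by elementarity. Hence it is realized in $M_{k+1}$, and so in $M$. ∎

## 3. The proof

**Lemma** ($\mathsf{ZFC}$). *Let $\theta>\omega$ be a limit ordinal, and let $M\succ(V_\theta,\in)$ be as in Fact 2. Declare the standard elements of $M$ to be the elements of $V_\theta$. Then:*

1. *$M$ satisfies Transfer, Standardization and Idealization.*
2. *$M\models(\ast)$ if and only if $\operatorname{cf}\theta>\omega$.*

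*Proof.* The set $V_\theta$ is transitive. Its elements include $\omega$, all its finite subsets, and all subsets of its elements. So the formulas "$n\in\omega$", "$A$ is finite", "$G$ is a function with domain $\omega$" and "$G(n)=y$" have their true meaning in $V_\theta$. By elementarity, they have their true meaning in $M$ for standard arguments. We do not assume that $V_\theta$ satisfies $\mathsf{ZFC}$.

(1) Transfer holds because $V_\theta\prec M$.

For Standardization, given $X\in V_\theta$, take $Y=\{x\in X: M\models\varphi(x)\}$. This is a subset of $X$, so it belongs to $V_\theta$.

For Idealization, note that the standard finite sets are exactly the finite subsets $A=\{a_1,\dots,a_k\}$ of $V_\theta$. Such a set gains no new elements in $M$, because the statement $\forall a\,(a\in A\leftrightarrow\bigvee_i a=a_i)$ passes from $V_\theta$ to $M$. So the left side of Idealization says that
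$$\{\varphi(x,a):a\in V_\theta\}$$
is finitely satisfiable in $M$, and the right side says that it is realized in $M$. These are equivalent by Fact 2, since $\varphi$ has only finitely many parameters.

(2) As $\theta>\omega$ is a limit ordinal, a sequence $s:\omega\to V_\theta$ belongs to $V_\theta$ exactly when the ranks of its values are bounded below $\theta$.

Suppose $M\models$ "$F$ is a function with domain $\omega$". Call $s:\omega\to V_\theta$ the *trace* of $F$ if $M\models F(n)=s(n)$ for every $n\in\omega$. The hypothesis of $(\ast)$ says that $F$ has a trace. A standard $G$ is its own trace, so the conclusion of $(\ast)$ says that the trace of $F$ belongs to $V_\theta$.

Every $s:\omega\to V_\theta$ is a trace. Indeed, consider the set of formulas
$$\{\,x\text{ is a function with domain }\omega\,\}\ \cup\ \{\,x(n)=s(n):n\in\omega\,\}.$$
Its parameters $n$ and $s(n)$ lie in $V_\theta$. Each finite part is satisfied by an initial segment of $s$ extended by zeros, which is an element of $V_\theta$. By Fact 2, some $F\in M$ realizes the whole set.

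Thus $M\models(\ast)$ if and only if every $s:\omega\to V_\theta$ belongs to $V_\theta$. By the remark on ranks, this holds if and only if $\operatorname{cf}\theta>\omega$. ∎

**Proof of Theorem B.** Fix a proof of an $\in$-sentence $\psi$ from $\mathsf{IST}+\chi$. Let $\zeta$ be the conjunction of the finitely many $\mathsf{ZFC}$ axioms it uses. Put $\kappa=\omega_1$ if $\chi$ is $(\ast)$, and $\kappa=\omega$ otherwise.

Argue in $\mathsf{ZFC}$, and suppose $\neg\psi$. By Fact 1 there is a limit ordinal $\theta>\omega$ of cofinality $\kappa$ with $V_\theta\models\zeta\wedge\neg\psi$. Let $M$ be as in the Lemma. By elementarity, $M\models\zeta\wedge\neg\psi$. By the Lemma, $M$ satisfies Transfer, Standardization, Idealization and $\chi$. So $M$ satisfies every axiom used in the fixed proof, but not its conclusion. This contradicts soundness. Hence $\mathsf{ZFC}\vdash\psi$. ∎

**Proof of Theorem A.** Suppose $\mathsf{IST}\vdash\Phi\leftrightarrow(\ast)$ for an $\in$-sentence $\Phi$. Then
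$$\mathsf{IST}+(\ast)\vdash\Phi\qquad\text{and}\qquad\mathsf{IST}+\neg(\ast)\vdash\neg\Phi.$$
By Theorem B, $\mathsf{ZFC}$ proves both $\Phi$ and $\neg\Phi$. So $\mathsf{ZFC}$ is inconsistent, and therefore so is $\mathsf{IST}$. ∎

## 4. Scope of the result

We have proved Theorem A for Kanovei's own sentence and under his only hypothesis, the consistency of $\mathsf{IST}$. His intermediate result [4, Theorem 2], on two extensions of one particular ground model, is bypassed and not reproved.

Because $V=L$ is not used, non-reducibility also survives the addition of arbitrary $\in$-axioms, including large cardinal axioms that contradict $V=L$.

**Corollary.** *Let $T$ be a set of $\in$-sentences consistent with $\mathsf{ZFC}$. Then $(\ast)$ is not provably equivalent in $\mathsf{IST}+T$ to any $\in$-sentence. In particular, $\mathsf{IST}+T$ does not decide $(\ast)$.*

*Proof.* Suppose $\mathsf{IST}+\tau\vdash\Phi\leftrightarrow(\ast)$, where $\tau$ is a finite conjunction of members of $T$. By Theorem B, $\mathsf{ZFC}$ proves both $\tau\to\Phi$ and $\tau\to\neg\Phi$. This contradicts the consistency of $\mathsf{ZFC}+T$. For the last claim, take $\Phi$ to be $\forall x\,(x=x)$ or its negation. ∎

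## References

1. C. C. Chang and H. J. Keisler, *Model Theory*, 3rd ed., North-Holland, 1990.
2. T. Jech, *Set Theory*, 3rd millennium ed., Springer, 2003.
3. V. Kanovei, Undecidable hypotheses in Edward Nelson's internal set theory, *Russian Math. Surveys* 46:6 (1991), 1–54.
4. V. Kanovei, IST is more than an algorithm to prove ZFC theorems, arXiv:math/9310213, 1993.
5. V. Kanovei and M. Reeken, What internal set theory knows about standard sets, arXiv:math/9711205, 1997.
6. V. Kanovei and M. Reeken, *Nonstandard Analysis, Axiomatically*, Springer Monographs in Mathematics, 2004.
7. E. Nelson, Internal set theory: a new approach to nonstandard analysis, *Bull. Amer. Math. Soc.* 83 (1977), 1165–1198.
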